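\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\Od}{\Omega^\delta}
\newcommand{\B}{\mathcal B}
\newcommand{\F}{\mathcal F}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\sd}{\mathbin{\triangle}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Ising interfaces with free boundary arcs:\\ a proof by counting dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Izyurov's theorem on the scaling limit of critical Ising interfaces in simply connected domains with any number of plus, minus and free boundary arcs, including the convergence of the underlying fermionic observable. We pass to the limit in the whole space of solutions of the discrete boundary value problem. A count of dimensions identifies the limiting space, and the observable is located in it by factoring quadratic forms. The proof needs no estimate of discrete normal derivatives or boundary fluxes, and no induction on the number of arcs.
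\end{abstract}

The Schramm--Loewner evolution \cite{Sch} encodes a random planar curve by a real driving process. Since \cite{LSW}, the usual way to find this process for a lattice model has been to compute the scaling limit of a martingale observable. For the critical Ising model, such observables were constructed by Smirnov and by Chelkak and Smirnov \cite{Smi,CS}; they give the convergence of the Dobrushin interface to SLE$_3$ \cite{CDHKS}. Hongler and Kyt\"ol\"a \cite{HK} treated plus/minus/free boundary conditions. Izyurov \cite{Izy} then allowed any number of arcs of the three kinds. He proved that the driving process of the interface starting at a point $a_1$ converges to the solution of
$$
dW_t=\sqrt3\,dB_t-3\,\pa_{a_1}\log|R|\,dt,
$$
where $R$ is an algebraic function of the images of the marked points.

The difficult part is the convergence of the observable. The method of \cite{Smi,CS} controls a subsequential limit $f$ through $h=\Im\int f^2$, and the Dirichlet conditions on $h$ leave many candidates for $f$. In \cite{Izy} they are eliminated in three stages. First, the sign of the normal derivative is carried to the limit by \cite[Remark 6.3]{CS}. Next, the signs at the free arcs are fixed by comparison with observables for other boundary conditions, whose convergence is proved beforehand. Finally, the poles are shown to survive, by an induction that rests on estimates for the flux of discrete harmonic measure through a rough boundary. Chelkak, Hongler and Izyurov \cite{CHI} later extended the theorem to multiply connected domains, as a consequence of their theory of primary field correlations, which includes its own analysis of observables near rough boundaries. For related work on the FK-Ising model, see \cite{Izy2,FPW}.

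Here we replace these stages by linear algebra. If there are $n$ plus or minus arcs, the discrete boundary value problem has $n$ obvious independent solutions. The Dirichlet conditions alone show that every limit of solutions has a rational square, with a known denominator and a numerator of degree at most $2n-2$. Up to a constant factor, there is only one $n$-dimensional \emph{linear} space of such functions, so the limiting space is known. The jumps of $h$ between boundary arcs are quadratic forms on this space, and their linear factors are the conditions that define the observable.

Theorems \ref{thm:obs} and \ref{thm:int} below are Theorems 2.6 and 3.1 of \cite{Izy}; as there, no regularity of the boundary is assumed. The only result on the Ising model or its observables that we quote is the interior regularity theorem of \cite{CS}. The new steps are Proposition \ref{prop:dim} and its use in Theorem \ref{thm:obs}. The rest is adapted from earlier work and proved here in the form we need. The observable, its boundary conditions, Lemma \ref{lem:unique} and the expansion in Lemma \ref{lem:moments} come from \cite{Izy}. The function $H$, the boundary weights of the random walks and the Harnack-type argument in Lemma \ref{lem:compact} come from \cite{Smi,CS}, and the stopping time scheme from \cite{LSW}. Encoding boundary Ising correlations by an $n$-dimensional space is an idea of Galashin and Pylyavskyy \cite{GP}, and Galashin \cite{Gal} described that space by trigonometric polynomials for finite critical graphs. We do not use their results.

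Section \ref{sec:discrete} contains the lattice identities. We find the limit of the observable in Section \ref{sec:obs} and that of the interface in Section \ref{sec:int}. A standard fact about random walks is checked in the Appendix.

\section{The observable and its boundary values}
\label{sec:discrete}

A \emph{discrete domain} $\Od$ is a simply connected domain which is the interior of a finite union of closed faces of $\delta\Z^2$. It comes with the edges and vertices of these faces; a vertex where the boundary touches itself is split in two. \emph{Boundary conditions} $\B$ consist of $k\ge1$ free arcs $I_i=[b_{2i-1},b_{2i}]$, listed counterclockwise, and of spins $\pm1$ on the rest of the boundary, which change sign at $m\ge0$ vertices $a_1,\dots,a_m$. The \emph{marked points} $a_j,b_i$ are distinct. They cut the non-free boundary into
$$
n=k+m
$$
\emph{fixed arcs}. Consecutive fixed arcs are separated by a free arc or by a point $a_j$. We call both of these \emph{gaps}, so there are $n$ gaps. Let $\zeta_i$ be the product of the spins on the two sides of $I_i$.

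Put $x_e=1$ on free edges and $x_e=x=\sqrt2-1$ on all others. For a set $S$ of edges, let $x(S)=\prod_{e\in S}x_e$ and let $\pa S$ be its set of vertices of odd degree. Write $Z(A)=\sum_{\pa S=A}x(S)$. Then
\begin{equation}\label{eq:corr}
Z(\{v,v'\})\le Z(\emptyset),
\end{equation}
because the ratio is the mean of $s_vs_{v'}$ when signs $s$ on the vertices are given the non-negative weight $\prod_{e=ww'}(1+x_es_ws_{w'})$.

Give each free arc an auxiliary spin, in such a way that the boundary spin changes at $b:=b_{2k}$. Let $A_\B$ be the set of the other points where it changes. This set has odd size, contains all the $a_j$, and satisfies $(-1)^{|A_\B\cap I_i|}=\zeta_i$ for $i<k$. In the critical Ising model on the faces of $\Od$, the edges separating opposite spins form a set $S$ with $\pa S=A_\B\cup\{b\}$, whose probability is proportional to $x(S)$.

A \emph{corner} $q$ is a short segment from a vertex towards the centre of an adjacent square. If $\hat q$ is its unit direction, put $\eta_q=(i\hat q)^{-1/2}$. Each edge is adjacent to four corners. The two on the exterior side of a boundary edge are called \emph{outer} and are regarded as belonging to that edge. Thus every boundary vertex has two outer corners, even if they coincide in the plane. Along a boundary arc we always choose their signs coherently: we continue $(i\nu)^{-1/2}$ along the arc, $\nu$ being the outer unit normal, and take $\eta_q$ at the angle $\pm\pi/8$ from its value on the edge of $q$.

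A complex function $F$ on the edges, the inner corners and the outer corners of fixed edges is \emph{admissible} if
\begin{itemize}
\item[(A1)] $F(q)$ is the orthogonal projection of $F(e)$ onto $\eta_q\R$ whenever $e$ and $q$ are adjacent;
\item[(A2)] $F(q)/\eta_q$ is the same at the two outer corners of every unmarked vertex of a fixed arc;
\item[(A3)] $F(e)\in(-i\nu)^{-1/2}\R$ on every free edge.
\end{itemize}
Condition (A1) is s-holomorphicity. Admissible functions form a real vector space $V^\delta$. Each gap $I$ defines two real linear forms $\ell_I(F)$ and $r_I(F)$ on $V^\delta$: the values of $2^{1/4}\delta^{1/2}F(q)/\eta_q$ at the last outer corner before $I$ and at the first one after $I$, in counterclockwise order.

Let $A$ be any set of marked points of odd size. Attach an exterior tail to each of them, between its two outer corners. Leave one tail loose and join the others in pairs by disjoint exterior arcs. Let $z$ be a corner at a vertex $v$, or the midpoint of a non-free edge with $v$ either of its endpoints. A \emph{configuration ending at $z$} is a set $S$ with $\pa S=A\sd\{v\}$, together with the segment from $v$ to $z$; if $z$ is a midpoint, its edge must not be in $S$. With the exterior arcs added, a configuration decomposes without crossings into loops and a curve $\gamma$ from the loose tail to $z$. Round the turns of $\gamma$, parametrize it by length, and continue $(i\gamma')^{-1/2}$ along it from a fixed initial value. Call the final value $\eta(S)$. Summing over configurations, put
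$$
F_A(e)=\sum x(S)\eta(S),\qquad F_A(q)=\cos\tfrac\pi8\sum x(S)\eta(S).
$$
Up to a positive factor, $F_{A_\B}$ is the observable of \cite{Izy}.

To compute $\eta(S)$, close $\gamma$ by a generic simple curve $\lambda$ from $z$ to the loose tail. The rotation number of a generic closed curve and its number of self-crossings have opposite parities \cite{Whi}. Each loop crosses $\lambda$ an even number of times, since it does not cross $\gamma$. Hence, for fixed $z$ and $v$,
\begin{equation}\label{eq:whitney}
\eta(S)=c(\lambda)\,(-1)^{\lambda\cdot S+\lambda\cdot\mathrm{ext}},
\end{equation}
where the exponent counts the crossings of $\lambda$ with $S$ and with the exterior tails and arcs, and $-c(\lambda)$ is the initial value continued backwards along $\lambda$. In particular, $\eta(S)$ does not depend on the decomposition.

\begin{lemma}\label{lem:adm}
The function $F_A$ extends to the free edges as an admissible function. For every gap $I$ and every vertex $v\in I$,
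\begin{equation}\label{eq:lr}
r_I(F_A)=(-1)^{|A\cap I|}\ell_I(F_A),\qquad
|\ell_I(F_A)|=2^{1/4}\delta^{1/2}\cos\tfrac\pi8\; Z(A\sd\{v\}).
\end{equation}
Consequently, $\dim V^\delta\ge n$.
\end{lemma}

\begin{proof}
Let a non-free edge $e$ be adjacent to $q$, and take a configuration ending at $q$. If $e\notin S$, replace its last segment by half of $e$; this turns the final direction by $\pm\pi/4$. If $e\in S$, choose a decomposition in which $\gamma$ runs along $e$ into $q$, and stop $\gamma$ at the midpoint of $e$; this divides the weight by $x$ and turns the final direction by $\pm3\pi/4$. We obtain a bijection onto the configurations ending at $e$. Since $x^{-1}\cos\frac{3\pi}8=\cos\frac\pi8$, (A1) holds term by term.

Let $q_1,q_2$ be the inner corners at the beginning and the end of a free edge $e$, oriented counterclockwise. Adding or removing $e$ in the same way preserves the weight and adds $\pi/2$ to the turning of $\gamma$. So $F_A(q_2)=e^{-i\pi/4}F_A(q_1)$. These two numbers are therefore the projections of one point of the line $(-i\nu)^{-1/2}\R$, which we take as $F_A(e)$.

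For an outer corner $q$ at $v$, let $\lambda$ follow the boundary on the outside. It crosses no edge, so \eqref{eq:whitney} gives $F_A(q)/\eta_q=\pm\cos\frac\pi8\,Z(A\sd\{v\})$, and the sign changes exactly when $q$ passes a tail. This includes the loose tail, because a full turn changes the sign of $\eta_q$ and passes an even number of other tails. We get (A2). We also get \eqref{eq:lr}, since adding or removing a free edge shows that $Z(A\sd\{v\})$ is constant on each free arc.

Finally, choose a marked point $v_I$ in each gap. The form $r_I-\ell_I$ is non-zero on $F_{\{v_{I'}\}}$ if and only if $I'=I$, so these $n$ functions are independent.
\end{proof}

We use two random walks, each choosing among four directions with probabilities proportional to given weights. Let $\kappa=2\sqrt2-2<1$. The \emph{vertex walk} is stopped on the gaps. Elsewhere each edge of $\Od$ has weight $1$ and each missing edge has weight $\kappa$; on choosing a missing edge, the walk is absorbed by the fixed arc where it stands. The \emph{face walk} crosses free edges with weight $\kappa$ and all others with weight $1$; on crossing a boundary arc, it is absorbed by that arc.

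\begin{lemma}\label{lem:H}
For each $F\in V^\delta$ there is a real function $H$ on the vertices, faces and boundary arcs, unique up to an additive constant, with the following properties.
\begin{itemize}
\item[(i)] $H(v)-H(u)=\sqrt2\delta|F(q)|^2$ for the corner $q$ from a vertex $v$ to a face $u$, and $H(v')-H(v)=\Im[F(e)^2(v'-v)]$ for each edge $e=vv'$.
\item[(ii)] $H$ has a single value $H(I)$ on a gap $I$ and its vertices. If $J^-$ and $J^+$ are the fixed arcs before and after $I$, then
\begin{equation}\label{eq:jump}
H(I)-H(J^-)=\ell_I(F)^2,\qquad H(I)-H(J^+)=r_I(F)^2.
\end{equation}
\item[(iii)] $H$ is subharmonic for the vertex walk and superharmonic for the face walk.
\item[(iv)] If $H\ge0$, then $H(v)\le CH(u)$ for each vertex $v$ of each face $u$, with $C$ absolute.
\end{itemize}
\end{lemma}

\begin{proof}
Identify a square with its centre. By (A1), for $q$ adjacent to $e$,
$$
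\sqrt2\delta|F(q)|^2=\tfrac{\delta}{\sqrt2}|F(e)|^2+\Im[F(e)^2(v-u)].
$$
So the prescribed differences $H(v)-H(u)$ are consistent around each edge, and (i) follows since $\Od$ is simply connected. The same rule defines a value outside each fixed edge. By (A2) this value is constant along a fixed arc, and by (A3) $H$ is constant along a free arc. This gives (ii).

Let $y_1,\dots,y_4$ be the values of $F(q)/\eta_q$ around a vertex that is not in a gap, with $\eta_q$ continued by rotation, so that $y_5=-y_1$. At a boundary vertex, give all exterior corners the common value from (A2). Put
$$
d_j=y_j^2+y_{j+1}^2-2\sqrt2\,y_jy_{j+1}.
$$
For an edge $e$ between the corners $j$ and $j+1$, (A1) gives $|F(e)|^2=2(y_j^2+y_{j+1}^2-\sqrt2y_jy_{j+1})$. Opposite corners of $e$ carry orthogonal lines, so the increment of $H$ along $e$ is $\sqrt2\delta(|F(e)|^2-y_j^2-y_{j+1}^2)=\sqrt2\delta d_j$. For a missing edge, $y_j=y_{j+1}$ and $d_j=-\kappa y_j^2$. Thus the four weighted increments of $H$ for the vertex walk are $\sqrt2\delta d_j$. In the same way, using the corners around a face and (A3), those for the face walk are $-\sqrt2\delta d_j$. Now (iii) follows from
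$$
d_1+d_2+d_3+d_4=(\sqrt2y_1-y_2+y_4)^2+(\sqrt2y_3-y_2-y_4)^2.
$$

If $H\ge0$, the weighted increments at $u$ are at least $-H(u)$ and have non-positive sum, so $\sqrt2\delta|d_j|\le3H(u)$. The equation $d_j=0$ means $y_{j+1}=(\sqrt2\pm1)y_j$. As $y_5=-y_1$, the $d_j$ vanish together only at $y=0$. By homogeneity $\max y_j^2\le C\max|d_j|$, which proves (iv).
\end{proof}

\section{Convergence of the observable}
\label{sec:obs}

Suppose that $(\Od,\B^\delta)$ \emph{approximate} a simply connected domain $(\Omega,\B)$ in the Carath\'eodory sense. That is, there are conformal maps $\varphi^\delta:\Od\to\HH$ and $\varphi:\Omega\to\HH$ such that $(\varphi^\delta)^{-1}\to\varphi^{-1}$ locally uniformly, and the images of the marked points converge to those of $\B$, which are distinct. We denote these limits by $a_j,b_i$ again, and choose $\varphi$ so that they are finite and $b_1<\dots<b_{2k}$. We write $F^\delta\to f$ if $F^\delta$, as a function on edges, tends to $(\varphi')^{1/2}f\circ\varphi$ uniformly on compact subsets of $\Omega$. Three standard facts will be used.

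\begin{itemize}
\item[(F1)] If $F^\delta$ satisfy (A1) and their functions $H$ are uniformly bounded on compact subsets of $\Omega$, then a subsequence of $F^\delta$ converges on compact subsets to a holomorphic function \cite[Theorem 3.12]{CS}.
\item[(F2)] Under a conformal map onto $\HH$, the image of a curve of diameter at most $\eps$ has spherical diameter $o(1)$ as $\eps\to0$. This is uniform over maps for which the preimage of $i$ stays at a definite distance from the boundary (Beurling's estimate, \cite[Section 3.8]{Law}).
\item[(F3)] The image under $\varphi^\delta$ of either walk, started next to $z\in\Omega$, converges in law to Brownian motion started at $\varphi(z)$ and stopped on $\R$, as a curve up to reparametrization (see the Appendix).
\end{itemize}

We first describe the limit. Put
$$
\Pi(z)=\prod_{i=1}^{2k}(z-b_i)\prod_{j=1}^m(z-a_j)^2,\qquad
U=\bigl\{P/\sqrt\Pi:\ P\in\R[z],\ \deg P<n\bigr\}.
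$$
Each $f\in U$ is real on the fixed arcs and imaginary on the free ones. Define real linear forms on $U$ as follows. At $a_j$, write
$$
f(z)=\frac{\alpha_j(f)}{z-a_j}+\omega_j(f)+O(z-a_j).
$$
For a free arc $I=[c,d]$, the function $\sqrt{\pi(z-c)(z-d)/(d-c)}\,f(z)$ is real and continuous on $I$. Denote its values at $c$ and $d$ by $-\ell_I(f)$ and $r_I(f)$.

Expanding $f^2$ in partial fractions shows that $h=\Im\int f^2$ is the sum of the Poisson kernels $\alpha_j(f)^2\Im\frac1{a_j-z}$ and of a bounded harmonic function that is constant on each arc. Its jumps are
\begin{equation}\label{eq:jumpc}
\begin{gathered}
h(I)-h(J^-)=\ell_I(f)^2,\qquad h(I)-h(J^+)=r_I(f)^2\qquad\text{at a free arc }I,\\
h(J^-)-h(J^+)=2\pi\,\alpha_j(f)\,\omega_j(f)\qquad\text{at }a_j.
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:unique}
The solutions $f\in U$ of
\begin{equation}\label{eq:system}
\omega_j(f)=0\quad(1\le j\le m),\qquad r_{I_i}(f)=\zeta_i\,\ell_{I_i}(f)\quad(1\le i<k)
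\end{equation}
are the multiples of a single function $f_\B$ with $r_{I_k}(f_\B)=1$. It depends smoothly on the marked points, and $\alpha_j(f_\B)\ne0$ for all $j$.
\end{lemma}

\begin{proof}
Let $f\ne0$ be a solution. By \eqref{eq:jumpc}, $h$ has equal values on the two sides of $n-1$ gaps, so we may take $h=0$ on all fixed arcs. Then $h>0$ in $\HH$. By Hopf's lemma, $f^2=\pa_yh>0$ on every open interval where $h$ extends continuously by zero. If $r_{I_k}(f)=0$, the interior of $I_k$ is such an interval, although $f^2\le0$ there. If $\alpha_j(f)=0$, a neighbourhood of $a_j$ is one, although $f(a_j)=0$. So neither happens. In particular, \eqref{eq:system} and $r_{I_k}(f)=1$ form a non-degenerate system of $n$ linear equations in $n$ unknowns, with smooth coefficients.
\end{proof}

\begin{theorem}\label{thm:obs}
If $(\Od,\B^\delta)$ approximate $(\Omega,\B)$ and $F^\delta=F_{A_{\B^\delta}}$, then, for a suitable choice of signs,
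$$
\pm F^\delta/r_{I_k}(F^\delta)\longrightarrow f_\B .
$$
\end{theorem}

The signs reflect the choices of square roots. By \eqref{eq:lr}, the normalization is the one by the partition function used in \cite{Izy}.

For $F\in V^\delta$, normalize $H$ so that its minimum over the boundary arcs is $0$. Then $H\ge0$ everywhere, by (iii) and (i) of Lemma \ref{lem:H}. Let $\mu(F)$ be the maximum of $H$ over the fixed arcs, the free arcs and a face $u_0$ containing $\varphi^{-1}(i)$.

\begin{lemma}\label{lem:compact}
Let $F^\delta\in V^\delta$ with $\mu(F^\delta)$ bounded. Along a subsequence $F^\delta\to f$, where $\Pi f^2$ is a real polynomial of degree at most $2n-2$. Moreover, $H$ converges to $h\circ\varphi$, where $h=\Im\int f^2$, and the values of $H$ on the arcs converge to those of $h$. If $\ell_{a_j}(F^\delta)=r_{a_j}(F^\delta)$ for all $\delta$, then $f$ is bounded near $a_j$.
\end{lemma}

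\begin{proof}
Assume $\mu\le1$ and draw everything in $\HH$ by means of $\varphi^\delta$. Fix a small $\rho>0$. We claim that $H(v)\le C(\rho)$ for all vertices $v$ at distance at least $\rho$ from the points $a_j$.

Suppose $H(v)>1$. By subharmonicity, the component of $v$ in the set of vertices with $H\ge H(v)$ contains some $a_j^\delta$. So it contains a path $\Gamma$ from $a_j^\delta$ to the semicircle of radius $\rho$ about $a_j$, say to the right half of that semicircle. By (F3), with probability at least $c(\rho)>0$ the face walk from $u_0$ exits through the middle third of $(a_j,a_j+\rho)$ without touching that right half. To do so it must meet $\Gamma$, and thus visit a face with a vertex on $\Gamma$. Superharmonicity and Lemma \ref{lem:H}(iv) give $1\ge H(u_0)\ge c(\rho)H(v)/C$, which proves the claim.

By (F1) and Lemma \ref{lem:H}(i), along a subsequence $F^\delta\to f$, $H\to h\circ\varphi$, and the values of $H$ on the arcs converge. Let $h_0\ge0$ be the bounded harmonic function with these limits as boundary values. Run the face walk until it is absorbed. Run the vertex walk until it is absorbed, is stopped, or comes within $2\rho$ of some $a_j$. Optional stopping and (F3) give
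$$
h_0\le h\le h_0+C(\rho)\,p_\rho,
$$
where $p_\rho(z)$ is the probability that Brownian motion from $z$ comes within $2\rho$ of some $a_j$ before leaving $\HH$. Hence the non-negative harmonic function $h-h_0$ vanishes on $\R\cup\{\infty\}$ away from the $a_j$, and so is a combination of the Poisson kernels at these points. Differentiating, we see that $f^2$ is a real rational function, with at most simple poles at the $b_i$, at most double poles at the $a_j$, and no other poles. It is $O(z^{-2})$ at infinity. This is the assertion about $\Pi f^2$.

If $\ell_{a_j}=r_{a_j}$, then (A2) holds at $a_j$, and the same proof applies with this point unmarked.
\end{proof}

Fix a closed disc in $\Omega$, and let $\|F\|^2=\delta^2\sum|F(e)|^2$, summed over the edges in the disc. For small $\delta$,
\begin{equation}\label{eq:norm}
\mu(F)\le C\|F\|^2\qquad\text{for all }F\in V^\delta .
\end{equation}
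Indeed, otherwise there are $F^\delta$ with $\mu=1$ and $\|F^\delta\|\to0$. In Lemma \ref{lem:compact} we then get $f=0$, so $h$ is constant. The constant is $0$ by the normalization of $H$, and this contradicts $\mu=1$. Also, $\mu(F)=0$ forces $H=0$ by (iii) and (iv) of Lemma \ref{lem:H}, and hence $F=0$. So $\|\cdot\|$ is a Euclidean norm on $V^\delta$.

\begin{proposition}\label{prop:dim}
Every sequence $\delta\to0$ has a subsequence along which there are linear isomorphisms $L^\delta:U\to V^\delta$ with $L^\delta f\to f$ for all $f\in U$. They are isometries for a fixed Euclidean norm on $U$.
\end{proposition}

\begin{proof}
Pass to a subsequence along which $d=\min(\dim V^\delta,n+1)$ is constant; by Lemma \ref{lem:adm}, $d\ge n$. Choose $d$ orthonormal elements of $V^\delta$. By \eqref{eq:norm} and Lemma \ref{lem:compact}, we may assume that they converge. Their limits are independent, because the scalar products converge. Let $U'$ be the real span of the limits. Applying Lemma \ref{lem:compact} to linear combinations, we find that $\Pi f^2$ is a real polynomial of degree at most $2n-2$ for \emph{every} $f\in U'$.

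Fix a non-zero $g\in U'$ and write $\Pi g^2=QP_0^2$ with real polynomials $Q,P_0$, where $Q$ has no multiple zeros. For $f\in U'$, the function $2fg=(f+g)^2-f^2-g^2$ is real rational, and hence so is $f/g$. Thus $f=P\sqrt{Q/\Pi}$ with $P$ real rational. Since $QP^2$ is a polynomial and the zeros of $Q$ are simple, $P$ is a polynomial, and
$$
\deg Q+2\deg P\le2n-2 .
$$
These polynomials $P$ form a space of dimension $d\ge n$. Therefore $Q$ is a constant, $d=n$, and $U'$ is either $U$ or $iU$. In the second case, the function $h$ of $i/\sqrt\Pi$ would be smaller on a free arc than on the adjacent fixed arcs, which \eqref{eq:jump} forbids. So $U'=U$, and we let $L^\delta$ send the limiting basis to the orthonormal one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:obs}]
It suffices to find, in every sequence $\delta\to0$, a subsequence along which the conclusion holds; we pass to subsequences without further comment. Write $F^\delta/\|F^\delta\|=L^\delta f^\delta$, with $f^\delta\to f\ne0$ in $U$. Consider the linear forms $\ell_I^\delta=\ell_I\circ L^\delta$ and $r_I^\delta=r_I\circ L^\delta$ on $U$. By Lemma \ref{lem:compact}, the discrete jumps \eqref{eq:jump} between arcs, viewed as quadratic forms on $U$, converge to the continuous ones \eqref{eq:jumpc}. We show that $f$ satisfies \eqref{eq:system}.

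\emph{A point $I=a_j$.} Here $(r_I^\delta-\ell_I^\delta)(r_I^\delta+\ell_I^\delta)\to2\pi\alpha_j\omega_j$, and the first factor is not the zero form, by \eqref{eq:lr}. Multiply the two factors by reciprocal constants so that the first has norm one, and call them $p^\delta,q^\delta$. We may assume $p^\delta\to p\ne0$. Then $q^\delta$ converges on the open set $\{p\ne0\}$, hence everywhere, to a form $q$ with $pq=2\pi\alpha_j\omega_j$.

Every $g\in\ker p$ is a limit of elements of $\ker p^\delta$, so $\alpha_j(g)=0$ by the last assertion of Lemma \ref{lem:compact}. Since $\alpha_j$ is not zero on $U$, it is a non-zero multiple of $p$. Hence $\omega_j$ is a multiple of $q$. Now $a_j\in A_{\B^\delta}$, so $q^\delta(f^\delta)=0$ by \eqref{eq:lr}, and therefore $\omega_j(f)=0$.

\emph{A free arc $I$.} Here $(\ell_I^\delta)^2\to\ell_I^2$ and $(r_I^\delta)^2\to r_I^2$, so we may assume $\ell_I^\delta\to\sigma\ell_I$ and $r_I^\delta\to\sigma'r_I$ with signs $\sigma,\sigma'$. To compare the signs, take an endpoint $v$ of $I$ and test them on the multiple $G^\delta$ of $F_{\{v\}}$ with
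\begin{equation}\label{eq:test}
r_I(G^\delta)=-\ell_I(G^\delta)=1 .
\end{equation}
By \eqref{eq:lr} and \eqref{eq:jump}, its function $H$ vanishes on all fixed arcs and equals $1$ on $I$. On any other gap it equals $(Z(\{v,v'\})/Z(\emptyset))^2$ with $v'$ in that gap, which is at most $1$ by \eqref{eq:corr}. By subharmonicity, $0\le H\le1$ everywhere.

Hence $G^\delta=L^\delta g^\delta$ with $g^\delta\to g\in U$, and $\Im\int g^2$ is non-constant and attains its maximum on $I$. By Hopf's lemma, $g$ has no zero inside $I$. So the numbers $r_I(g)$ and $-\ell_I(g)$, both of modulus one, are equal. Comparing with \eqref{eq:test} gives $\sigma=\sigma'$. For $I=I_i$ with $i<k$, the relation $r^\delta_I(f^\delta)=\zeta_i\ell^\delta_I(f^\delta)$ from \eqref{eq:lr} now passes to the limit.

By Lemma \ref{lem:unique}, $f=r_{I_k}(f)f_\B$. Since $r^\delta_{I_k}(f^\delta)\to\pm r_{I_k}(f)\ne0$, the theorem follows.
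\end{proof}

For other positions of the marked points on $\R\cup\{\infty\}$, define $f_\B$, up to sign, by the rule $f_\B=(\psi')^{1/2}f_{\psi(\B)}\circ\psi$ for M\"obius maps $\psi$ of $\HH$. Theorem \ref{thm:obs} then holds for every choice of $\varphi$. The rule preserves the form $P/\sqrt\Pi$ with $\deg P<n$, where $P$ may now be complex, and the vanishing of the constant terms at the poles. For a marked point $y$ at or near infinity, we use the coordinate $1/y$ and write $1-z/y$ for $z-y$ in $\Pi$; nothing below is affected.

\section{Convergence of interfaces}
\label{sec:int}

Let $m\ge1$. By Lemma \ref{lem:unique},
\begin{equation}\label{eq:pole}
f_\B(w)=\frac{R(\B)}{w-a_1}+O(w-a_1),\qquad R(\B)\ne0 .
\end{equation}
Put $D=-3\,\pa_{a_1}R/R$. Let $\B_t$ be the configuration started from $\varphi(\B)$ in which $a_1=W_t$ and the other marked points $y_t$ evolve by
\begin{equation}\label{eq:sde}
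dW_t=\sqrt3\,dB_t+D(\B_t)\,dt,\qquad dy_t=\frac{2\,dt}{y_t-W_t},
\end{equation}
where $B$ is a standard Brownian motion.

The discrete interface $\gamma^\delta$ starts at $a_1^\delta$ and is explored one edge at a time. At each vertex a preferred side, left or right, is chosen. The spins around the vertex are inspected from that side until an unused edge separating $+$ from $-$ is found. The preference matters only at ambiguous vertices. It may be given by any rule that uses the past of the exploration and independent randomness, but not the uninspected spins. This is how we read the arbitrary rule of \cite{Izy}, whose martingale property also requires it. As usual, $\gamma^\delta$ is rounded at the vertices and pushed slightly off the boundary, so that it is a simple curve running within the inspected faces.

Let $g_t$ be the Loewner chain of $\varphi^\delta(\gamma^\delta)$, so that $\pa_tg_t=2/(g_t-W_t^\delta)$. Let $\B_t^\delta$ consist of $W^\delta_t$ and the images under $g_t\circ\varphi^\delta$ of the other marked points.

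\begin{theorem}\label{thm:int}
Let $(\Od,\B^\delta)$ approximate $(\Omega,\B)$, with conformal maps $\varphi^\delta\to\varphi$ and $\varphi(a_1)\ne\infty$. Let $\beta$ be a cross-cut of $\HH$ separating $\varphi(a_1)$ from the other marked points and from infinity. Let $T^\delta$ and $T$ be the times when the chains driven by $W^\delta$ and $W$ reach $\beta$. Then $W^\delta$ and $W$ can be coupled so that
$$
\sup_{t\le T^\delta\wedge T}|W^\delta_t-W_t|\longrightarrow0\qquad\text{in probability.}
$$
\end{theorem}

Let $\Lambda$ be the compact region cut off by $\beta$, and fix distinct points $z_1,\dots,z_{3n}\in\HH\setminus\Lambda$. For a Loewner chain with hull in $\Lambda$, the time and the driving function are bounded. The maps $g_t$ extend to univalent functions outside $\Lambda$ and its mirror image, normalized at infinity and omitting the current value of the driving function. Such functions form a compact family. Hence, up to the times $T^\delta$ and $T$, the configurations $\B_t^\delta$ and $\B_t$ stay in a compact set of configurations of distinct points. Likewise, the points $g_t(z_s)$ stay uniformly separated in a compact subset of $\HH$, and $|g_t'(z_s)|$ is bounded above and below. Put
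$$
M_t=\Bigl(g_t'(z_s)^{1/2}f_{\B_t^\delta}(g_t(z_s))\Bigr)_{1\le s\le3n},\qquad t\le T^\delta,
$$
with signs continuous in $t$. Since $f_\B$ has fewer than $n$ zeros, $|M_t|\ge c>0$.

Let $\F_p$ be generated by the first $p$ steps of the exploration and the independent randomness. Let $p(t)$ be the least number of steps that cover $\gamma^\delta[0,t]$.

\begin{lemma}\label{lem:mart}
There are deterministic $\eps=\eps(\delta)\to0$ and an $\F_p$-martingale $\widehat M_p$, stopped at $p(T^\delta)$, such that $|\widehat M_{p(t)}-M_t|\le\eps^3$ for all $t\le T^\delta$.
\end{lemma}

\begin{proof}
Let $p\le p(T^\delta)$. By (F2), the images of the inspected faces lie within $o(1)$ of $\Lambda$. So one component $\Omega_p$ of the uninspected part of $\Od$ contains the points $\varphi^{-1}(z_s)$ and has all marked points other than $a_1$ on its boundary. The inspected faces carry $+$ on one side of the interface and $-$ on the other. By planarity, $\Omega_p$ has boundary conditions of the original type, with $a_1$ moved. Given $\F_p$, its spins follow the Ising model with these conditions. Let $F_p$ be its observable, normalized by $r_{I_k}(F_p)=1$. We use the same $\eta_{q_b}$ for all $p$, where $q_b$ is the outer corner just after $I_k$.

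Let $q$ be a corner at a vertex $v$ near $\varphi^{-1}(z_s)$. Choose a lattice path $\Gamma$ from $v$ to $b$, and a curve $\lambda_0$ from $q$ to $q_b$ that leaves the domain only across the edge of $q_b$. Take both with images at a definite distance from $\Lambda$. Apply \eqref{eq:whitney} in $\Omega_p$, with an exterior curve $\lambda$ for $q_b$, and with $\lambda_0$ followed by $\lambda$ for $q$. The contribution of $\lambda$ cancels in $F_p(q)/F_p(q_b)$. Writing the configurations ending at $q$ as $S\sd\Gamma$, we get
$$
F_p(q)=c_0\,\E\Bigl[(-1)^{\lambda_0\cdot(S\sd\Gamma)}\,\frac{x(S\sd\Gamma)}{x(S)}\Bigm|\F_p\Bigr],
$$
where $S$ is the random set of edges separating opposite spins and $c_0$ is a deterministic constant independent of $p$. (This is the order--disorder representation of \cite{KC}.) The variable in brackets involves only edges that lie on $\Gamma$ or meet $\lambda_0$, so it is the same for all $p$. Thus $F_p(q)$ is a martingale. By (A1), so is the vector $\widehat M_p$ of the values of $(\varphi')^{-1/2}F_p$ at the edges nearest to the points $\varphi^{-1}(z_s)$.

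We claim that $\widehat M_p=\sigma_pM_t+o(1)$ for some sign $\sigma_p$, uniformly over all explorations and all $t\le T^\delta$ in the closed time interval of step $p$. Take any sequence of such data with $\delta\to0$. Along a subsequence $g_t^{-1}$ and $\B_t^\delta$ converge, so the marked slit domains $\Od\setminus\gamma^\delta[0,t]$ have a Carath\'eodory limit. Every point of a boundary arc of $\Omega_p$ is joined to the corresponding arc of the slit domain by a curve of length $O(\delta)$ in that domain. By (F2), the map $g_t\circ\varphi^\delta$ sends each arc of $\Omega_p$ to within $o(1)$ of the corresponding interval. Hence $\Omega_p$ has the same limit, with the same limiting harmonic measures of arcs, and Theorem \ref{thm:obs} proves the claim.

Finally, let $t$ be the time at which step $p$ begins. The martingale property gives $\sigma_{p-1}M_t=\E[\sigma_p\mid\F_{p-1}]M_t+o(1)$. A step inspects at most three spins, so each possible outcome has conditional probability bounded below. Since $|M_t|\ge c$, we get $\sigma_p=\sigma_{p-1}$ for small $\delta$. It remains to multiply $\widehat M$ by $\sigma_0$.
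\end{proof}

For $t\le T^\delta$, put $N_t=W_t^\delta-W_0^\delta-\int_0^tD(\B_s^\delta)\,ds$.

\begin{lemma}\label{lem:moments}
Let $\tau\le\tau'\le T^\delta$ be stopping times of $W^\delta$ such that $\tau'-\tau\le\eps^2$ and $|N_t-N_\tau|\le\eps$ on $[\tau,\tau']$. Write $\Delta$ for increments over this interval and $\E_\tau=\E[\,\cdot\mid\F_{p(\tau)}]$. Then
\begin{equation}\label{eq:moments}
\E_\tau[\Delta N]=O(\eps^3),\qquad \E_\tau[(\Delta N)^2-3\Delta t]=O(\eps^3).
\end{equation}
\end{lemma}

\begin{proof}
Write $a=W^\delta_\tau$ and $f=f_{\B^\delta_\tau}$, and let $y$ run over the other marked points. Set
\begin{multline*}
\Phi(w)=\pa_af\;\E_\tau[\Delta W^\delta]+\tfrac12\pa_a^2f\;\E_\tau[(\Delta W^\delta)^2]\\
+\Bigl(\frac{2\pa_wf}{w-a}-\frac{f}{(w-a)^2}+\sum_y\frac{2\pa_yf}{y-a}\Bigr)\E_\tau[\Delta t].
\end{multline*}
On $[\tau,\tau']$ the driving function moves by $O(\eps)$. By Loewner's equation and Taylor's formula, the components of $\E_\tau[\Delta M]$ are $g_\tau'(z_s)^{1/2}\Phi(g_\tau(z_s))+O(\eps^3)$. By Lemma \ref{lem:mart} and optional stopping, they are $O(\eps^3)$.

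Since $f=P/\sqrt\Pi$ and $(w-a)^2$ divides $\Pi$, the function $\Pi^{3/2}\Phi$ is a polynomial of degree less than $3n$. It is $O(\eps^3)$ at $3n$ separated points, so all its coefficients are $O(\eps^3)$ by Lagrange interpolation. The same then holds for the coefficients of $(w-a)^{-3}$ and $(w-a)^{-2}$ in $\Phi$. By \eqref{eq:pole}, these are
$$
R\,\E_\tau[(\Delta W^\delta)^2-3\Delta t]\qquad\text{and}\qquad
R\,\E_\tau[\Delta W^\delta]+\pa_aR\;\E_\tau[(\Delta W^\delta)^2].
$$
As $|R|$ is bounded below and $\Delta N=\Delta W^\delta-D(\B^\delta_\tau)\Delta t+O(\eps^3)$, we get \eqref{eq:moments}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:int}]
Continue $N$ after $T^\delta$ by $\sqrt3$ times an independent Brownian motion. Let $\tau_0=0$, and let $\tau_{j+1}$ be the first time $t>\tau_j$ at which $t-\tau_j=\eps^2$, or $|N_t-N_{\tau_j}|=\eps$, or $t=T^\delta$. Put $\xi_j=N_{\tau_{j+1}}-N_{\tau_j}$ and $\theta_j=\tau_{j+1}-\tau_j$. Let $\E_j$ denote expectation given $\F_{p(\tau_j\wedge T^\delta)}$ and $N$ up to time $\tau_j$. Then
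$$
\E_j\xi_j=O(\eps^3),\qquad \E_j[\xi_j^2-3\theta_j]=O(\eps^3),
$$
by Lemma \ref{lem:moments} before $T^\delta$ and by optional stopping afterwards.

Let $J$ be the number of $j$ with $\tau_j\le t$, for a fixed $t$. We have $\xi_j^2+\theta_j\ge\eps^2$ for all $j$ but one. Summing over $j<J\wedge K$ gives
$$
\eps^2\bigl(\E[J\wedge K]-1\bigr)\le4(t+\eps^2)+C\eps^3\,\E[J\wedge K]
$$
for every integer $K$, so $\E J=O(\eps^{-2})$. Hence the errors $O(\eps^3)$ add up to $O(\eps)$ in mean. Also, the martingale sum $\sum_{j<J}(\theta_j-\E_j\theta_j)$ has second moment at most $\eps^4\E J=O(\eps^2)$.

Thus the martingale differences $\xi_j-\E_j\xi_j$ are uniformly $o(1)$, and for each $t$ the sum of their conditional variances over $j<J$ tends to $3t$ in probability. Under these two conditions, the martingale invariance principle \cite[Theorem 3.2]{Hel} says that their sum over $j<J$, as a process in $t$, converges in law to $\sqrt3B$. Therefore so does $N$. By Skorokhod's theorem, we can couple them so that $N-\sqrt3B\to0$ in probability, uniformly on bounded intervals.

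Solve \eqref{eq:sde} with this $B$. The configurations $\B_t^\delta$ and $\B_t$ satisfy the same integral equation, forced by $N$ and by $\sqrt3B$ respectively. Its vector field is smooth, hence Lipschitz on the compact set where both stay until $T^\delta\wedge T$. By Gronwall's lemma,
$$
\sup_{t\le T^\delta\wedge T}|\B_t^\delta-\B_t|\le C\Bigl(|\B_0^\delta-\B_0|+\sup_{t\le T^\delta\wedge T}|N_t-\sqrt3B_t|\Bigr),
$$
and the right-hand side tends to zero in probability.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of (F3)]
Both walks are simple random walks until they reach a boundary vertex or a face with a boundary edge. From such a position they are absorbed or stopped within a bounded number of steps with probability bounded below.

Fix $\eps>0$ and run Brownian motion from $z$ until it is at distance $\eps$ from $\pa\Omega$. This part of its path is a compact subset of $\Omega$, near which $\varphi^\delta\to\varphi$ uniformly. By Donsker's theorem the walk can be coupled to follow it, and for small $\delta$ the walk is then within $2\eps$ of $\pa\Od$ with high probability. Consider the dyadic annuli about this position with radii between $2\eps$ and $\sqrt\eps$. In each of them a simple random walk makes a circuit, and so meets the boundary, with probability bounded below. Hence, with probability tending to one as $\eps\to0$, the rest of the walk has diameter $O(\sqrt\eps)$. The same holds for the rest of the Brownian path. By (F2), both remainders have uniformly small images. The conformal invariance of Brownian motion completes the proof.
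\end{proof}

\end{document}
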